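\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\V}{\mathcal{V}}

\begin{document}
\title{A Short Proof of the Capacity of Private Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In private computation, $N$ non-colluding servers hold copies of $K$ independent datasets, and a user downloads one of $M$ linear combinations of the datasets while hiding its identity from every server. Sun and Jafar showed that the capacity is $\left(1+1/N+\cdots+1/N^{K-1}\right)^{-1}$ for every $M\geq K$. We give a short, self-contained proof of their theorem for all $K,M,N$ and all finite fields. Each server receives a uniformly random invertible matrix, multiplies the datasets by it, and returns a fixed linear function of the products. Privacy is then immediate, and decoding follows from one anticommutation identity. The scheme has zero error, creates no redundant answers that need to be compressed, and works on blocks of $N^K$ symbols instead of $N^M$.
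\end{abstract}

\section{Introduction}
The private computation problem, posed by Sun and Jafar \cite{SJ_PC} and independently by Mirmohseni and Maddah-Ali \cite{MM}, asks how efficiently a user can obtain a secret linear combination of $K$ datasets that are replicated at $N$ non-colluding servers. If the only permitted combinations are the datasets themselves, this is private information retrieval (PIR) \cite{Chor}, whose capacity is $\left(1+1/N+\cdots+1/N^{K-1}\right)^{-1}$ \cite{SJ_PIR}. The main theorem of \cite{SJ_PC} says that the capacity does not drop when the list is enlarged to any $M$ linear combinations.

The difficulty lies in achievability. The proof in \cite{SJ_PC} starts from a PIR scheme for all $M$ combinations, assigns symbol indices along a query tree, and assigns signs by a four-step rule that depends on the demand. An identity among minors of the coefficient matrix shows that some answers are redundant, and generic combining removes the redundancy. A separate argument shows that the signs do not reveal the demand. The extension to coded storage in \cite{Obead} keeps both the sign assignment and the redundancy elimination. The multi-message scheme of \cite{Gholami}, inspired by the coded caching scheme of \cite{Wan}, uses another sign rule followed by MDS compression. A short optimal scheme is given in \cite{MM} for two servers and binary coefficients, but its extension to other parameters does not reach capacity in general.

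Our contribution is an achievability proof that needs none of these steps. The servers operate on the $K$ datasets only, so their answers have the optimal length from the start. The demand enters only through an invertible matrix, which a random invertible matrix hides perfectly. The one fact about signs that we need is the anticommutation relation of Lemma~\ref{lem:anti}, and the decoder is a single linear formula, (\ref{eq:decode}).

Several ingredients are borrowed. The form of our answers, alternating sums indexed by subsets, is the one that the scheme of \cite{SJ_PC} produces when $M=K$ and the first message is desired. Random invertible matrices were used to hide PIR queries in \cite{SJ_TPIR}. Comparing one reference answer with the answers to perturbed queries goes back to \cite{Chor}; see also \cite{Shah,Tian,MM}. The operators of Lemma~\ref{lem:anti} are multiplication and contraction in an exterior algebra, also known as fermionic creation and annihilation operators \cite{JW}, and the lemma is classical. Exterior algebra has been applied to regenerating codes in \cite{DW} and to coded PIR with collusion in \cite{STXZ}. To our knowledge, what is new is the choice of queries (\ref{eq:query}) and the resulting decoder. The converse is the argument of \cite{SJ_PIR}, which we reproduce for completeness.

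{\it Notation: We write $[i:j]$ for $\{i,i+1,\cdots,j\}$, which is empty if $j<i$, and $W_{[i:j]}$ for $(W_i,\cdots,W_j)$. Equality in distribution is denoted by $\sim$, and an identity map by $I$. The size of a set $S$ is $|S|$ and the length of a word $u$ is $|u|$. The empty word is $\varepsilon$, and $nu$ is the word $u$ with the letter $n$ placed in front.}

\section{Problem Statement and Definitions}\label{sec:model}
We use the model of \cite{SJ_PC}. Let $\F$ be any finite field, and measure entropy in $p$-ary units. Each of $N$ servers stores the datasets $W_1,\cdots,W_K$, which are independent and uniform on $\F^L$. The user may ask for any of the $M\geq K$ messages
\begin{equation}
W_m=\sum_{k=1}^K v_m(k)W_k,\qquad m\in[1:M],
\end{equation}
where the coefficient vectors $v_m\in\F^K$ are public. As in \cite{SJ_PC}, these vectors span $\F^K$, and after relabeling and a change of basis the first $K$ messages are the datasets.

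To obtain $W_m$, the user draws queries $Q^{[m]}=(Q_1^{[m]},\cdots,Q_N^{[m]})$ independently of the datasets, and sends $Q_n^{[m]}$ to Server $n$. The server replies with a string $A_n^{[m]}$ over $\F$ that is a function of its query and the datasets, and whose length is determined by the query. Write $A^{[m]}=(A_1^{[m]},\cdots,A_N^{[m]})$. The view of a single server must not depend on the demand:
\begin{equation}
\mbox{[Privacy]}\quad (Q_n^{[m]},A_n^{[m]},W_{[1:K]})\sim(Q_n^{[1]},A_n^{[1]},W_{[1:K]})\quad\mbox{for all } n,m. \label{eq:privacy}
\end{equation}
The user estimates $W_m$ from $(Q^{[m]},A^{[m]})$. The rate of a scheme is $L/D$, where $D$ is the expected total length of the $N$ answers; by (\ref{eq:privacy}), $D$ is the same for all $m$. A rate $R$ is achievable if there are schemes of rate at least $R$ whose error probability vanishes as $L\to\infty$. For such schemes, Fano's inequality gives
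\begin{equation}
\mbox{[Correctness]}\quad H(W_m\mid Q^{[m]},A^{[m]})=o(L). \label{eq:fano}
\end{equation}
The capacity $C$ is the supremum of the achievable rates.

\section{Capacity of Private Computation}
We prove the following statement. The capacity formula is Theorem~1 of \cite{SJ_PC}, and the block length $N^K$ is a by-product of the new proof.

\begin{theorem}\label{thm}
For all $N\geq 1$ and $M\geq K\geq 1$, every finite field, and every list of $M$ linear combinations as in Section~\ref{sec:model},
\[
C=\left(1+\frac1N+\cdots+\frac1{N^{K-1}}\right)^{-1}.
\]
This rate is attained with zero error by a linear scheme with $L=N^K$.
\end{theorem}

Section~\ref{sec:scheme} defines the scheme. Section~\ref{sec:opt} proves that it is correct and has the stated rate, and that no higher rate is achievable. Section~\ref{sec:privacy} proves that it is private.

\section{The Achievable Scheme}\label{sec:scheme}
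Fix the desired index $\theta\in[1:M]$. We write $v=v_\theta$ and drop the superscript $[\theta]$. The scheme rests on two ideas.
\begin{enumerate}
\item[(1)] {\bf A fixed answer map.} A query is an invertible matrix $Q_n$, and the answer is $\sum_k X_kQ_nW_k$. The public maps $X_k$ depend only on $K$ and $N$.
\item[(2)] {\bf An invertible perturbation.} Server $N$ receives a random invertible matrix $G$, and Server $n<N$ receives $(I+T_n)G$. The map $T_n$ carries the demand. It is nilpotent, which gives privacy, and $X_kT_n+T_nX_k$ is $v(k)$ times a map that does not depend on $k$, which gives correctness.
\end{enumerate}
We first show the smallest interesting case. The general proof does not depend on it.

\subsection{Example $A$}
Let $K=N=2$ and $L=4$, let $M$ be arbitrary, and suppose $W_\theta=\alpha W_1+\beta W_2$. The user draws a uniformly random invertible $4\times4$ matrix $G$ and sends
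\[
Q_1=\begin{pmatrix}1&\alpha&\beta&0\\0&1&0&-\beta\\0&0&1&\alpha\\0&0&0&1\end{pmatrix}G,
\qquad Q_2=G.
\]
A server with query $Q$ computes $(x_0,x_1,x_2,x_3)^T=QW_1$ and $(y_0,y_1,y_2,y_3)^T=QW_2$, and returns the three symbols $x_0$, $y_0$, $x_2-y_1$. In terms of $(a_0,\cdots,a_3)^T=GW_1$ and $(b_0,\cdots,b_3)^T=GW_2$, the answers are as follows.
\[
\begin{array}{|c|c|}\hline
\mbox{Server 1}&\mbox{Server 2}\\\hline
a_0+\alpha a_1+\beta a_2 & a_0\\
b_0+\alpha b_1+\beta b_2 & b_0\\
a_2-b_1+\alpha a_3+\beta b_3 & a_2-b_1\\\hline
\end{array}
\]

\subsection{Arbitrary $K,M,N$}
{\bf Symbol labels.} A \emph{label} is a pair $(S,u)$, where $S\subseteq[1:K]$ and $u$ is a word of length at most $K$ over the alphabet $[1:N-1]$. Let $\V$ be the vector space over $\F$ with one basis vector $\langle S,u\rangle$ for each label, and write $Z(S,u)$ for the corresponding coordinate of $Z\in\V$. Let $\V_0$ be spanned by the basis vectors with $|S|=|u|$, and $\V_1$ by those with $|S|=|u|+1$. By the binomial theorem,\footnote{For $N=1$ the only word is $\varepsilon$. Everything below remains valid, with $0^0=1$.}
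\begin{equation}
\dim\V_0=\sum_{j=0}^K\binom Kj(N-1)^j=N^K,\qquad
\dim\V_1=\sum_{j=1}^K\binom Kj(N-1)^{j-1}=\sum_{i=0}^{K-1}N^i. \label{eq:dim}
\end{equation}
We take $L=N^K$ and identify $\F^L$ with $\V_0$. The answers will lie in $\V_1$.

\medskip\noindent
{\bf Three operators.} Let $\sigma(k,S)=(-1)^{|\{i\in S\,:\,i<k\}|}$. For $k\in[1:K]$ and $n\in[1:N-1]$, define linear maps on $\V$ by
\begin{align*}
X_k\langle S,u\rangle&=\sigma(k,S)\,\langle S\cup\{k\},u\rangle &&\mbox{if } k\notin S,\\
Y_k\langle S,u\rangle&=\sigma(k,S)\,\langle S\setminus\{k\},u\rangle &&\mbox{if } k\in S,\\
E_n\langle S,u\rangle&=\langle S,u'\rangle &&\mbox{if } u=nu',
\end{align*}
with value $0$ whenever the condition on the right fails. Thus $X_k$ inserts $k$ into the set, $Y_k$ deletes it, and $E_n$ erases an initial letter $n$ from the word. Put
\begin{equation}
T_n=E_n\sum_{l=1}^K v(l)Y_l\quad\mbox{for } n\in[1:N-1],\qquad T_N=0. \label{eq:T}
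\end{equation}
The map $X_k$ raises $|S|$ by one, so it sends $\V_0$ into $\V_1$. The map $T_n$ lowers both $|S|$ and $|u|$ by one, so it sends $\V_0$ into $\V_0$, and $T_n^{K+1}=0$. Hence $I+T_n$ restricts to an invertible map of $\V_0$.

\medskip\noindent
{\bf Queries and answers.} The user draws $G$ uniformly from the group $\mathrm{GL}(\V_0)$ of invertible $L\times L$ matrices, independently of the datasets. For $n\in[1:N]$, the query and the answer are
\begin{align}
Q_n&=(I+T_n)G\ \in\mathrm{GL}(\V_0), \label{eq:query}\\
A_n&=\sum_{k=1}^K X_kQ_nW_k\ \in\V_1. \label{eq:answer}
\end{align}
Example $A$ is the case $K=N=2$, with the subscripts $0,1,2,3$ standing for the labels with $S=\emptyset,\{1\},\{2\},\{1,2\}$.

\section{Proof of Optimality}\label{sec:opt}
\subsection{Correctness and Rate for Example $A$}
The user needs $z_i=\alpha a_i+\beta b_i$ for $i\in[0:3]$, since these are the coordinates of $GW_\theta$. Let $\delta_1,\delta_2,\delta_3$ be the differences, Server 1 minus Server 2, in the three rows of the table. Then
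\[
z_0=\alpha a_0+\beta b_0,\qquad z_1=\delta_1-\beta(a_2-b_1),\qquad z_2=\delta_2+\alpha(a_2-b_1),\qquad z_3=\delta_3,
\]
and $a_0$, $b_0$, $a_2-b_1$ are the answers of Server 2. Four desired symbols are obtained from six downloaded symbols, so the rate is $2/3$.

\subsection{Correctness and Rate for Arbitrary $K,M,N$}
\begin{lemma}\label{lem:anti}
For $k,l\in[1:K]$, the map $X_kY_l+Y_lX_k$ equals $I$ if $k=l$, and $0$ otherwise.
\end{lemma}
{\it Proof:} Apply both products to $\langle S,u\rangle$. If $k=l$, one product gives $0$. The other inserts and deletes $k$, in some order, with the same sign each time, and so returns $\langle S,u\rangle$. If $k\neq l$, both products give $0$ unless $k\notin S$ and $l\in S$. In that case they give the same basis vector, with respective signs
\[
\sigma(l,S)\,\sigma(k,S\setminus\{l\})\qquad\mbox{and}\qquad\sigma(k,S)\,\sigma(l,S\cup\{k\}).
\]
Deleting $l$ changes $\sigma(k,\cdot)$ exactly when $l<k$, and inserting $k$ changes $\sigma(l,\cdot)$ exactly when $k<l$. One of these holds and the other does not, so the two terms cancel.\hfill\QED

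\medskip
Fix $n\in[1:N-1]$. The map $E_n$ acts only on the word and $X_k$ acts only on the set, so they commute. Therefore (\ref{eq:T}) and Lemma~\ref{lem:anti} give
\[
X_kT_n+T_nX_k=E_n\sum_{l=1}^Kv(l)\,(X_kY_l+Y_lX_k)=v(k)E_n.
\]
Let $Z=GW_\theta=\sum_kv(k)GW_k$. Since $A_N=\sum_kX_kGW_k$ and $A_n-A_N=\sum_kX_kT_nGW_k$, the user can compute
\begin{equation}
\boxed{\,A_n-A_N+T_nA_N=\sum_{k=1}^K(X_kT_n+T_nX_k)\,GW_k=E_nZ.\,} \label{eq:decode}
\end{equation}
The coordinate of $E_nZ$ at $(S,u)$, for $|u|=|S|-1$, is $Z(S,nu)$. As $n$ ranges over $[1:N-1]$, the user thus learns every coordinate of $Z\in\V_0$ whose word is nonempty.

The only remaining coordinate is $Z(\emptyset,\varepsilon)$. By the definition of $X_k$, we have $A_N(\{k\},\varepsilon)=(GW_k)(\emptyset,\varepsilon)$, and so
\[
Z(\emptyset,\varepsilon)=\sum_{k=1}^Kv(k)\,A_N(\{k\},\varepsilon).
\]
The user now knows $Z$, and recovers $W_\theta=Q_N^{-1}Z$ without error. Each answer consists of $\dim\V_1$ symbols, so by (\ref{eq:dim}) the rate is
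\[
\frac LD=\frac{N^K}{N(1+N+\cdots+N^{K-1})}=\left(1+\frac1N+\cdots+\frac1{N^{K-1}}\right)^{-1}.
\]
For other values of $L$, pad the datasets with zeros to a multiple of $N^K$ symbols and apply the same queries to every block. The rate is unchanged when $N^K$ divides $L$, and tends to the same value as $L\to\infty$.

\subsection{Converse}
We follow \cite{SJ_PIR}. Take any sequence of schemes satisfying (\ref{eq:privacy}) and (\ref{eq:fano}). For $k\in[1:K]$, let
\[
h_k=H(A^{[k]}\mid Q^{[k]},W_{[1:k-1]}),\qquad g_k=H(A^{[k]}\mid Q^{[k]},W_{[1:k]}).
\]
The dataset $W_k$ is independent of $(Q^{[k]},W_{[1:k-1]})$, so (\ref{eq:fano}) implies
\[
h_k-g_k=I(W_k;A^{[k]}\mid Q^{[k]},W_{[1:k-1]})=L-o(L).
\]
For $k<K$ and every $n$,
\[
g_k\geq H(A_n^{[k]}\mid Q^{[k]},W_{[1:k]})=H(A_n^{[k]}\mid Q_n^{[k]},W_{[1:k]})=H(A_n^{[k+1]}\mid Q_n^{[k+1]},W_{[1:k]}).
\]
The first equality holds because the queries are independent of the datasets and $A_n^{[k]}$ is a function of $Q_n^{[k]}$ and the datasets. The second is (\ref{eq:privacy}). By subadditivity, and because conditioning does not increase entropy, the sum of the last expression over $n$ is at least $h_{k+1}$. Hence $Ng_k\geq h_{k+1}$, and
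\[
h_k\geq L-o(L)+h_{k+1}/N\quad(k<K),\qquad h_K\geq L-o(L).
\]
Given the queries, the entropy of the answers is at most their total length. Therefore
\[
D\geq h_1\geq L\left(1+\frac1N+\cdots+\frac1{N^{K-1}}\right)-o(L),
\]
and no rate above the one in Theorem~\ref{thm} is achievable.

\section{Proof of Privacy}\label{sec:privacy}
Fix $n$ and $\theta$. Since $I+T_n$ is invertible, $G\mapsto(I+T_n)G$ is a bijection of $\mathrm{GL}(\V_0)$. So $Q_n$ is uniform on $\mathrm{GL}(\V_0)$ and independent of the datasets, whatever the value of $\theta$. By (\ref{eq:answer}), $A_n$ is a function of $(Q_n,W_{[1:K]})$ that does not involve $\theta$. This proves (\ref{eq:privacy}) and completes the proof of Theorem~\ref{thm}.\hfill\QED

\section{Conclusion}
The achievability of the private computation capacity comes down to the identity $X_kT_n+T_nX_k=v(k)E_n$ and the invertibility of $I+T_n$. The construction also explains why $M$ does not appear in the capacity: the identity is linear in $v$, so one answer map serves all vectors in $\F^K$ at once. Accordingly the block length is $N^K$, compared with $N^M$ in \cite{SJ_PC}. The scheme of \cite{SJ_PC} does retain two features that ours lacks. Its queries are specified by indices and signs rather than by a dense matrix, and they are generated without reference to the combining coefficients. Neither feature affects the capacity, which counts only the download. It would be interesting to know whether a similar identity simplifies the results for coded storage \cite{Obead} or for multiple demands \cite{Gholami}.

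\begin{thebibliography}{99}
\bibitem{SJ_PC} H.~Sun and S.~A. Jafar, ``The capacity of private computation,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~6, 2019. arXiv:1710.11098.

\bibitem{MM} M.~Mirmohseni and M.~A. Maddah-Ali, ``Private function retrieval,'' in \emph{Proc. Iran Workshop on Communication and Information Theory}, 2018. arXiv:1711.04677.

\bibitem{Chor} B.~Chor, E.~Kushilevitz, O.~Goldreich, and M.~Sudan, ``Private information retrieval,'' \emph{J. ACM}, vol.~45, no.~6, 1998.

\bibitem{SJ_PIR} H.~Sun and S.~A. Jafar, ``The capacity of private information retrieval,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~7, 2017.

\bibitem{Obead} S.~A. Obead, H.-Y. Lin, E.~Rosnes, and J.~Kliewer, ``Private function computation for noncolluding coded databases,'' arXiv:2003.10007, 2020.

\bibitem{Gholami} A.~Gholami, K.~Wan, T.~Jahani-Nezhad, H.~Sun, M.~Ji, and G.~Caire, ``Fundamental limits of multi-message private computation,'' arXiv:2305.05332, 2023.

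\bibitem{Wan} K.~Wan, H.~Sun, M.~Ji, D.~Tuninetti, and G.~Caire, ``On optimal load-memory tradeoff of cache-aided scalar linear function retrieval,'' arXiv:2001.03577, 2020.

\bibitem{SJ_TPIR} H.~Sun and S.~A. Jafar, ``The capacity of robust private information retrieval with colluding databases,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~4, 2018.

\bibitem{Shah} N.~B. Shah, K.~V. Rashmi, and K.~Ramchandran, ``One extra bit of download ensures perfectly private information retrieval,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014.

\bibitem{Tian} C.~Tian, H.~Sun, and J.~Chen, ``Capacity-achieving private information retrieval codes with optimal message size and upload cost,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~11, 2019.

\bibitem{JW} P.~Jordan and E.~Wigner, ``\"Uber das Paulische \"Aquivalenzverbot,'' \emph{Z. Phys.}, vol.~47, 1928.

\bibitem{DW} I.~Duursma and H.-P. Wang, ``Multilinear algebra for minimum storage regenerating codes,'' arXiv:2006.16998, 2020.

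\bibitem{STXZ} R.~Sun, R.~Tao, J.~Xu, and Y.~Zhang, ``A disguise-and-squeeze PIR scheme for the MDS-TPIR setting and beyond,'' arXiv:2603.10769, 2026.
\end{thebibliography}
\end{document}
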